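# Bounded Knapsack by Halving: A Short Proof of an $O(N+W^2\log W)$ Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Vaughn showed that bounded Knapsack with $N$ records and weights at most $W$ can be solved deterministically in $O(N+W^2\log^3(W+2))$ operations. We give a much shorter proof, which also improves the bound to $O(N+W^2\log(W+2))$. One double-counting argument replaces all the additive combinatorics. The algorithm repeatedly halves the set of unprocessed weight classes and makes one table update per class.

## 1. Introduction

An instance of *bounded Knapsack* consists of a capacity $C\ge 0$ and $N$ records $(w_i,p_i,u_i)$. Record $i$ stands for $u_i$ identical *items* of weight $w_i\in\{1,\dots,W\}$ and rational profit $p_i$. Multiplicities are given in binary. We seek a most profitable set of items of total weight at most $C$. As in [Vau26], we count arithmetic and comparison operations.

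**Theorem 1.** *Bounded Knapsack can be solved deterministically in $O(N+W^2\log(W+2))$ operations. The algorithm returns the selected multiplicity of each record.*

### Previous results

Building on the proximity method of Eisenbrand and Weismantel [EW20], Polak, Rohwedder and Węgrzycki [PRW21] obtained time $O(N+W^3)$. Chen, Lian, Mao and Zhang [CLMZ24] reached $\widetilde O(N+W^{12/5})$. Bringmann [Bri24] then obtained $\widetilde O(N+W^2)$, and Jin [Jin24] independently obtained $O(N+W^2\log^4W)$ for the 0–1 problem. These last three papers rely on the dense subset-sum theory of Bringmann and Wellnitz [BW21].

The simplest previous proof we know is Vaughn's [Vau26, Theorem 1], which gives $O(N+W^2\log^3(W+2))$. It has two main parts:

- A subset-sum intersection theorem. Its proof builds an arithmetic progression from Kneser's theorem and popular pair sums, and then hits that progression.
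- A partition of the items into $O(\log^2W)$ parts of two kinds. Its cost is analysed over both multiplicity levels and table scales.

Subquadratic dependence on $W$ has recently been obtained from fast $(\min,+)$-convolution. Zhou [Zho26] gives randomized time $\widetilde O(N+W^{1.961})$ for polynomially bounded integer inputs. Chen, Mao and Zhang [CMZ26] give the deterministic exponent $1.99986$, up to polynomial factors in the bit length. These algorithms are far more involved, and their bounds depend on the size of the profits. We do not compete with their exponents.

### What is new

We replace both main parts of Vaughn's proof.

1. **A direct proof of the intersection theorem (Lemma 2).** We count paths of length two in a cyclic group. Kneser's theorem, arithmetic progressions and popular sums are not needed, and a logarithm disappears from the hypothesis.
2. **A halving rule in place of the partition (Lemma 5).** When $n$ weight classes remain, we rank them by their $m$-th item, where $m\approx W/n^2$, and process the worse half. A table of width $O(W^2/n)$ suffices for that half, so every round costs $O(W^2)$.

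Several ingredients come from earlier work. The greedy-prefix setup and the concave table updates are standard [KP04, AT19, PRW21]. The exchange against a buffer of items in Lemma 5 follows [CLMZ24, Bri24, Vau26]. Our rounds with $m=1$ are essentially Jin's refinement [Jin24] of the weight partition of [CLMZ24]. That partition stops at $\widetilde O(\sqrt W)$ weights, whereas letting $m$ grow carries the halving to the end. Growing a set of subset sums by its best translate is an idea of Erdős and Heilbronn [EH64] and Olson [Ols75].

### Tools

We use only two classical algorithms without proof.

- **Selection** [BFPRT73]. The element of any given rank in a list can be found deterministically in linear time.
- **SMAWK** [AKMSW87]. Suppose a matrix has constant-time entry access and satisfies
$$M_{z,y}+M_{z',y'}\ge M_{z,y'}+M_{z',y}\qquad(z<z',\ y<y').\tag{1}$$
Then a maximum of every row can be located in total time linear in the number of rows plus columns.

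We write $w(\cdot)$ and $p(\cdot)$ for the weight and profit of an item or a set of items.

## 2. Subsets of equal weight

Say that two sets of items *match* if they have nonempty subsets of equal weight.

**Lemma 2.** *Let $A$ and $Y$ be sets of items with weights in $\{1,\dots,W\}$, where $A$ has at most $m$ items of each weight. Let $k\le r$ be positive integers with $kr\ge 6mW$. If $|A|\ge 4r$ and $w(Y)\ge 2kW$, then $A$ and $Y$ match.*

*Proof.* Suppose they do not match. Colour $2r$ items of $A$ red and $2r$ others blue. Cut disjoint blocks $Y_1,\dots,Y_k$ out of $Y$, each of weight in $(W,2W]$, by filling each block until its weight exceeds $W$.

We grow a set $S\subseteq\{0,\dots,2W-1\}$ in $k$ steps. Step $j$ *spends* the block $Y_j$ and one coloured item. Every $s\in S$ carries a fixed representation
$$s=w(A_s)-w(Y_s),\qquad A_s\subseteq A,\quad Y_s\subseteq Y,$$
in which *all items are spent, except possibly one red item*. Initially nothing is spent, and $S$ is the set of red weights, each represented by one red item. We show that each step can add at least $2W/k$ new elements. This gives $|S|>2W$, a contradiction.

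In step $j$, put $q=w(Y_j)$ and view $T=S\cap[0,q)$ as a subset of $\mathbb Z_q$. Fewer than $k\le r$ coloured items are spent, so we can choose a set $U$ of $r$ red and $r$ blue unspent items. For each $z\in\mathbb Z_q$ and $c\in U$, draw an arc $z\to z+w(c)$ labelled $c$.

Let $a\in U$ be red and $b\in U$ be blue. Then $w(a)\in T$, since $w(a)\le W<q$. On the other hand, $-w(b)\notin T$. Otherwise $s=q-w(b)$ would lie in $S$, and since $b$ and $Y_j$ are unspent, $A_s\cup\{b\}$ and $Y_s\cup Y_j$ would have equal weight. Hence each of the $r^2$ paths
$$-w(b)\ \xrightarrow{\ a\ }\ w(a)-w(b)\ \xrightarrow{\ b\ }\ w(a)$$
contains an arc entering $T$.

An arc lies on at most $m$ of these paths. Indeed, its label is one of the two items, and its tail (if the label is red) or its head (if the label is blue) determines the weight of the other. So at least $r^2/m$ arcs enter $T$. Every vertex has equal in-degree and out-degree, so at least $r^2/m$ arcs also leave $T$.

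Discard a leaving arc if its label belongs to $A_s$, where $s$ is its tail. Since $A_s$ has at most one unspent item, we discard at most one arc for each $s\in T$. The number of leaving arcs that remain is at least
$$\frac{r^2}{m}-2W\ \ge\ \frac{6rW}{k}-\frac{2rW}{k}\ =\ 2r\cdot\frac{2W}{k}.$$
Thus one of the $2r$ labels, say $c$, appears on at least $2W/k$ of them. The heads of these arcs, read in $[0,q)$, are distinct and lie outside $S$. Each equals $s+w(c)$ or $s+w(c)-w(Y_j)$ for some $s\in T$ with $c\notin A_s$. Spend $c$ and $Y_j$, and add these heads to $S$ with the resulting representations. ∎

## 3. Optima near a greedy prefix

Order the items by nonincreasing density $p_i/w_i$, breaking ties by record index. We prove the following statement, in which profits may have either sign.

**Proposition 3.** *Let $G$ be a given prefix of this order. In $O(N+W^2\log(W+2))$ operations we can compute, for all integers $t$ with $|t|<W$, the maximum profit of a set of weight exactly $w(G)+t$ (or $-\infty$ if there is none). Within the same bound we can recover an optimal set for any one attainable $t$.*

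*Proof of Theorem 1 from Proposition 3.* Discard records of nonpositive profit. If all remaining items fit, take them all.

Otherwise let $G$ be the longest prefix that fits. To find it in $O(N)$ operations, split the records at the median of the order. If the earlier half fits, take it and recurse on the later half with the remaining capacity. If not, recurse on the earlier half. One division handles the last record.

Both $G$ and any optimum have weight in $(C-W,C]$, since otherwise one more item would fit. Their weights therefore differ by less than $W$. Apply Proposition 3 and choose the best $t$ with $w(G)+t\le C$. ∎

We now prove Proposition 3. Discard records of multiplicity zero, and round $W$ up to a power of two. Call $G$ and its complement the two *sides*. On each side, *nearer* and *farther* refer to distance, in the item order, from the boundary between the sides. A *class* consists of all items of one weight on one side, listed nearest first. Each side has $W$ classes, some possibly empty.

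For the analysis, fix an attainable $t$ with $|t|<W$. Among the most profitable sets of weight $w(G)+t$, let $X$ have the lexicographically greatest indicator vector. Call the items of $X\triangle G$ *flipped*. The algorithm will not depend on $t$ or $X$.

A set of items outside $X$ cannot match a subset of $X$ that lies entirely later in the order. Otherwise, swapping the equal-weight subsets would preserve the weight, not decrease the profit, and increase the indicator vector. Together with $w(X)-w(G)=t$, this gives three facts, each symmetric in the two sides.

- **(a)** The total flipped weights on the two sides differ by less than $W$.
- **(b)** The flipped items on one side do not match the flipped items on the other.
- **(c)** Within one side, a set of unflipped items does not match a set of flipped items that lies entirely farther from the boundary.

**Lemma 4.** *In every class, the flipped items form an initial segment of length less than $2W$.*

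*Proof.* They form an initial segment by (c), applied to single items. Suppose a class of weight $v$ has at least $2W$ flipped items. By (a), the flipped items on the other side weigh more than $2Wv-W\ge Wv$, so there are at least $v$ of them. List $v$ of them. Two of the $v+1$ prefix sums agree modulo $v$, so some subset has weight $jv$ with $1\le j\le W$. This is also the weight of $j$ flipped items of the class, contradicting (b). ∎

From now on, truncate each class to its nearest $2W$ items. This loses no flipped item.

To build the truncated classes, split the record that straddles the boundary, if there is one, and bucket the records by side and weight. In each bucket, select and sort the nearest $2W$ records (or all, if there are fewer), and list up to $2W$ items from them. This takes $O(N+W^2\log(W+2))$ operations.

## 4. The halving rule

Run the following rounds on each side, for $n=W,\,W/2,\,\dots,\,1$. Initially all $W$ classes are *live*.

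> **Round $n$.** There are $n$ live classes. Put $m=\lceil 1600\,W/n^2\rceil$. Sort the live classes by their $m$-th items, nearest first, placing classes with fewer than $m$ items last. Keep the first $\lfloor n/2\rfloor$ classes and *retire* the others.

This $m$ is large enough for Lemma 2 to apply to the kept classes. It is also small enough that we can afford to flip the first $m-1$ items of every retired class.

**Lemma 5.** *On each side, the flipped items in the classes retired in round $n$ weigh less than $2000\,W^2/n$.*

*Proof.* Those that are among the first $m-1$ items of their class weigh at most $n(m-1)W<1600\,W^2/n$ in total. Let $Y$ be the set of the others. Suppose for contradiction that $w(Y)\ge 201\,W^2/n$.

Then some retired class has an $m$-th item, and hence so does every kept class. Also $m\le 2W$ by truncation, so $n^2\ge800$. As $n$ is a power of two, $n\ge32$.

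Let $B$ consist of the first $m$ items of each kept class. Then $|B|=nm/2$, and by the sorting rule every item of $B$ is nearer than every item of $Y$. Let $A$ be the larger of the flipped and unflipped parts of $B$. It has at most $m$ items of each weight. The integers $k=100\,W/n$ and $r=nm/16$ satisfy
$$k\le r,\qquad kr\ge 6mW,\qquad |A|\ge 4r.$$
By Lemma 2, $A$ matches every set of items of weight at least $200\,W^2/n$.

If $A$ is unflipped, it matches $Y$, contradicting (c). If $A$ is flipped, consider the flipped items on the other side. By (a), they weigh more than $w(Y)-W\ge 200\,W^2/n$. So $A$ matches them, contradicting (b). ∎

## 5. The dynamic program

Starting from $G$, we decide how many items of each class to flip. Flipping removes an item of $G$ or adds an item outside $G$. For $n=W,W/2,\dots,1$, we process, one at a time, the classes retired in round $n$ on either side. During that round we keep a table $F(z)$ of profit changes, indexed by the weight changes
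$$|z|\le R_n=8000\,W^2/n.$$
Initially $F(0)=0$. Entries that have not been set are $-\infty$.

Consider a class with $\ell$ items. Let $v$ be the signed weight change from flipping one of them, and let $f(j)$ be the profit change from flipping the first $j$. Processing the class replaces $F$ by
$$F'(z)=\max_{0\le j\le \ell}\bigl(F(z-jv)+f(j)\bigr),\qquad |z|\le R_n.\tag{2}$$

**Correctness.** Every finite entry $F(z)$ is the profit change of an actual set of flips with weight change $z$.

Conversely, by Lemma 4, the flips that $X$ makes in each class are one of the options in (2). By Lemma 5, its flips in all classes processed through round $n$ have total weight less than
$$2\cdot 2000\,W^2\Bigl(\frac1n+\frac1{2n}+\frac1{4n}+\cdots\Bigr)=R_n.$$
So the running weight change of $X$ always lies within the table. By induction over the updates, the entry at that position is at least the running profit change of $X$. At the end, the optimality of $X$ gives $p(G)+F(t)=p(X)$.

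To recover an optimal set, store the maximizing $j$ for each entry of each update, backtrack, and adjust the multiplicities of $G$.

**One update takes $O(R_n)$ operations.** The function $f$ is concave, because a class outside $G$ adds its most profitable items first, and a class inside $G$ removes its least profitable items first.

Let $K=\sum_i u_i|p_i|$, which bounds the absolute value of every profit change. Extend $f$ to all integers, with slope $2K+1$ to the left of $0$ and slope $-(2K+1)$ to the right of $\ell$. It remains concave. For each residue modulo $|v|$, consider the matrix
$$M_{z,y}=F(y)+f\bigl((z-y)/v\bigr).$$
Here $z$ and $y$ range over the table positions with that residue, and we keep only the columns with $F(y)$ finite. Concavity of $f$ gives (1), so SMAWK finds the row maxima of all these matrices in $O(R_n)$ operations in total.

An entry is at least $-K$ if $0\le (z-y)/v\le\ell$, and less than $-K$ otherwise. Hence $F'(z)$ is the maximum of row $z$ if that row has an entry of value at least $-K$, and is $-\infty$ otherwise.

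**Total cost.** Round $n$ sorts $n$ classes on each side and makes at most $2n$ updates. It therefore costs $O(n\log n+nR_n)=O(W^2)$. There are $1+\log_2W$ rounds. Adding the cost of building the classes proves Proposition 3, and with it Theorem 1. ∎

## 6. Consequences and remarks

The reduction used in [Vau26] gives the same improvement for small profits.

**Corollary 6.** *If the profits are positive integers at most $P$ and the weights are arbitrary positive integers, then bounded Knapsack can be solved deterministically, with a witness, in $O(N+P^2\log(P+2))$ operations.*

*Proof.* Assume that not all items fit, and let $G$ be the longest prefix that fits. The fractional optimum takes $G$ and a proper fraction of one more item. So the optimal profit is $p(G)+t$ for an integer $0\le t<P$.

Give record $i$ the new weight $p_i$ and the new profit $-w_i$. This preserves the density order. Proposition 3 then finds, for each such $t$, the least original weight of a set of original profit $p(G)+t$. Return the set for the largest $t$ for which this weight is at most $C$. ∎

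**SMAWK is not needed for Vaughn's bound.** By (1), the leftmost row maximum moves weakly to the right from each row to the next. Scanning the middle row and recursing on both halves therefore performs an update in $O(R_n\log R_n)$ operations. This gives $O(N+W^2\log^2(W+2))$, with linear-time selection as the only cited result.

**Lemma 2 implies Vaughn's intersection theorem.** Suppose $A$ has at most $m$ items of each weight and $|A|^2\ge155\,mW$. Since $|A|\le mW$, we have $|A|\ge155$, and the choices $r=\lfloor |A|/4\rfloor$ and $k=\lceil 30\,mW/|A|\rceil$ satisfy
$$k\le 31\,mW/|A|\le |A|/5\le r,\qquad kr\ge6mW.$$
So $A$ matches every $Y$ with $w(Y)\ge 62\,mW^2/|A|$. In comparison, [Vau26, Theorem 4] assumes $|A|^2\ge512\,mW\lceil\log_2(2|A|)\rceil$ and $w(Y)\ge256\,mW^2/|A|$.
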